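\documentclass{amsart}
\title[Hom functionals on projective K3 surfaces]{Hom functionals in the Thurston compactification of the stability manifold of a projective K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
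\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{abstract}
Let \(X\) be a complex projective K3 surface of any Picard rank.
We compute the homs from a general stable object of \(D^b(X)\) in terms of Harder--Narasimhan filtrations.
We deduce that every point of the Thurston compactification of the stability manifold is a limit of hom functionals, and that Faltings' cohomological criterion for semi-stability holds on \(X\).
We also obtain the cohomology of a general stable sheaf, and of the tensor product of two, outside one exceptional type of Mukai vector.
\end{abstract}

\maketitle

\section{Introduction}
A Bridgeland stability condition \(\sigma\) on a triangulated category gives every object \(E\) a \emph{mass} \(m_\sigma(E)=\sum_i|Z_\sigma(E_i)|\), the sum being over the Harder--Narasimhan (HN) factors of \(E\).
Bapat, Deopurkar, and Licata treat masses as Thurston treated lengths of curves \cite{BDL}.
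They fix a set of objects \(\mathbf{S}\), map the stability manifold to the projective space \(\mathbf{P}^{\mathbf{S}}\) by \(\sigma\mapsto[m_\sigma]\), and take the closure of the image.

Thurston's boundary is understood through intersection numbers of curves.
The categorical counterpart of intersection with a curve is the \emph{hom functional}
\[\hom(P,-)=\sum_j\dim\Hom(P,-[j])\]
of an object \(P\).
Spherical objects \(P\) give points of the boundary in this way \cite{BDL}.
For an analytic K3 surface with trivial Picard group, Deopurkar shows that the compactification is a disk, on whose boundary the unique spherical object accounts for one point \cite{Deo}.
He names the projective case as the next goal.
There, the mass map is injective \cite{KKO}, but much less is known about the closure of its image.

In this paper we show that on a projective K3 surface, the link between homs and masses extends far beyond spherical objects.
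We need two definitions.
Let \(w\) be a Mukai vector with \(w^2>0\).
We say that \(\sigma\) is \emph{adapted} to \(w\) if
\[\im Z_\sigma(E)=w\cdot[E]\quad\text{and}\quad\re Z_\sigma(w)=0.\]
Every Bridgeland stable object of class \(w\) is stable for an explicit adapted stability condition (Proposition~\ref{prop:adapt}).
We say that \(w\) is \emph{of Hilbert type} if there is a Mukai vector \(c\) with \(c^2=0\) and \(c\cdot w=1\).
The model is the class of the ideal sheaf of two or more points.
Vectors of non-positive square are not of Hilbert type by definition, and neither are non-primitive vectors.

\begin{theorem}\label{thm:main}
Let \(X\) be a complex projective K3 surface, and let \(\sigma\in\Stab(X)\) be adapted to \(w\).
Denote by \(H^j\) the cohomology with respect to the \((0,1]\) heart of \(\sigma\).
Let \(P\) be a \(\sigma\)-stable object of phase \(1/2\) and class \(nw\).
Then we have
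\begin{equation}\label{eqn:main}
\dim\Hom(P,E[j+1])=n\im Z_\sigma(H^j(E))\quad\text{for all }j
\end{equation}
in each of the following cases.
\begin{enumerate}
\item The object \(E\) is arbitrary, \(n\) is even and exceeds a bound depending only on \(\sigma\) and \(m_\sigma(E)\), and \(P\) lies in a dense open subset of its moduli space (depending on \(E\)).
\item The object \(E\) is spherical, \(nw\) is not of Hilbert type, and \(P\) is very general.
\item The object \(E\) is stable for some stability condition, neither \(nw\) nor \([E]\) is of Hilbert type, and \((P,E)\) is very general in the product of the two moduli spaces.
\end{enumerate}
\end{theorem}

The moduli space of \(P\) is non-empty in all three cases.
The right hand side of \eqref{eqn:main}, summed over \(j\), is a limit of masses.
This leads to the following.

\begin{theorem}\label{thm:boundary}
Let \(\mathbf{S}\) be the set of spherical objects of \(D^b(X)\), let \(D\subset\mathbf{P}^{\mathbf{S}}\) be the image of the mass map, and let \(\overline D\) be its closure.
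\begin{enumerate}
\item Let \(P\) be a very general Bridgeland stable object whose class has positive square and is not of Hilbert type.
Then \([\hom(P,-)]\) lies in \(\overline D\setminus D\).
\item The points in (1) are dense in the set of end-points of Teichm\"uller rays (see \S\ref{sec:boundary}).
\item Every point of \(\overline D\) is a limit of hom functionals.
In fact, every \(m_\sigma\) is a limit of multiples of hom functionals, as a function on all of \(D^b(X)\).
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the union of Theorems~\ref{thm:versal} and~\ref{thm:arbitrary} below.
Theorem~\ref{thm:boundary} is proved in \S\ref{sec:boundary}.

Theorem~\ref{thm:main} also bears on two older questions.
The first goes back to Faltings, who proved that a vector bundle on a curve is semi-stable if and only if it is Hom-orthogonal to another non-zero vector bundle \cite{Fal}.
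\'Alvarez-C\'onsul and King found an analogue for Gieseker stability in all dimensions \cite{AK}.
Extending Faltings' approach to Bridgeland moduli spaces is described as difficult in \cite{AHL}.
Case (1) gives his criterion on every projective K3 surface (Corollary~\ref{cor:faltings}).

The second is the weak Brill--Noether problem: find the cohomology of a general stable sheaf.
Coskun, Nuer, and Yoshioka treat K3 surfaces of Picard rank one.
They pose as open problems the case of higher Picard rank, and the case of the tensor product of two general sheaves \cite[Problems~1.8 and~1.12]{CNY}.
(See \cite{CHK} for tensor products on \(\mathbf{P}^2\), and \cite{Liu} for spherical bundles.)
Outside Hilbert type, cases (2) and (3) answer both in terms of the HN filtration of one object in one stability condition (Corollary~\ref{cor:bn}).

The proofs rest on Mukai's symplectic form \cite{Muk}, which is additive in exact triangles.
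If there were an unexpected map \(P\to E\), the form attached to its cone would have larger rank than the stable factors of the cone can supply.
Bounding the rank of a two-form in this way goes back to Mumford \cite{Mum}.

Formula \eqref{eqn:main} has several relatives.
Schofield and Crawley-Boevey compute generic homs between quiver representations \cite{Sch,CB}.
Bayer and Feyzbakhsh bound the homs from \(\cO_X\) using HN filtrations in stability conditions where \(\cO_X\) is nearly massless \cite{Bay,Fey}.
The closest is the theorem of Lahoz and Rojas \cite{LR}, which identifies cohomological rank functions on abelian surfaces with functions defined by HN filtrations.
It plays the role of \eqref{eqn:main} for isotropic \(w\).
Polishchuk studies such functions in relation to the Thurston compactification of an abelian surface \cite{Pol}.

We do not list all the points of \(\overline D\), nor do we determine its topology.
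We also leave open the sharp form of \eqref{eqn:main} for vectors of Hilbert type.
The formula can fail when \([P]\) is of this type (Example~\ref{ex:curves}).

\subsection{Conventions}
We denote by \(\Stab(X)\) the connected component of the stability manifold constructed in \cite{Bri08}, and all our stability conditions lie in it.
We write \(Z\) for the central charge and \(\cP\) for the slicing.
The \emph{stable factors} of an object are the Jordan--H\"older factors of its HN factors, listed with multiplicity.
We set \(\Hom^j(E,F)=\Hom(E,F[j])\) and call its dimension \(\hom^j(E,F)\).
A \emph{brick} is an object \(E\) with \(\hom^0(E,E)=1\).
A point of a variety is \emph{very general} if it lies outside a countable union of nowhere dense closed subvarieties.

\subsection{Outline}
Section~\ref{sec:stab} collects facts about \(\Stab(X)\) and introduces adapted stability conditions.
Section~\ref{sec:versal} introduces the two-form of an object.
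We prove the last two cases of Theorem~\ref{thm:main} in \S\ref{sec:homs}, and the first in \S\ref{sec:orthogonal}.
We return to the compactification in \S\ref{sec:boundary}.
For the general theory of stability conditions, see \cite{Bri07}.

\section{Stability conditions on projective K3 surfaces}\label{sec:stab}
From now on, \(X\) is a complex projective K3 surface of Picard rank \(\rho\).
We use Serre duality \(\Hom^j(E,F)\cong\Hom^{2-j}(F,E)^*\) without comment.

\subsection{The Mukai lattice}
The Mukai lattice is \(\cN=\Z\oplus\operatorname{NS}(X)\oplus\Z\), with the pairing
\[(a,L,b)\cdot(a',L',b')=L\cdot L'-ab'-a'b.\]
It is even of signature \((2,\rho)\).
The Mukai vector, or \emph{class}, of \(E\) is denoted by \([E]\), and we have \(\chi(E,F)=-[E]\cdot[F]\).
A brick \(E\) in the heart of a t-structure has \(\hom^1(E,E)=[E]^2+2\).
So the class \(c\) of a stable object satisfies \(c^2\geq-2\), with equality if and only if the object is spherical.
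A class of square \(-2\) is a \emph{root}.

Let \(\Pi\subset\cN_\R\) be a positive definite plane, and let \(c_\Pi\) be the orthogonal projection of \(c\) to \(\Pi\).
Since \(\Pi^\perp\) is negative definite, we have
\begin{equation}\label{eqn:projection}
c^2\leq c_\Pi^2,\quad\text{with equality only if }c\in\Pi.
\end{equation}
For the same reason, only finitely many \(c\in\cN\) have \(c^2\geq-2\) and \(c_\Pi^2\) below a given bound, even if \(\Pi\) is allowed to vary in a compact set.
We call this \emph{finiteness}.

\subsection{The stability manifold}
We rely on two known results.

\begin{theorem}[{\cite[Theorem~1.1]{Bri08}}]\label{thm:cover}
Write the central charge of \(\sigma\) as \(Z(c)=\Omega\cdot c\) with \(\Omega\in\cN_\CC\).
Then \(\re\Omega\) and \(\im\Omega\) span a positive definite plane that is not orthogonal to any root.
The map \(\sigma\mapsto\Omega\) is a covering map from \(\Stab(X)\) onto a connected component of the set of all such \(\Omega\).
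\end{theorem}

\begin{theorem}\label{thm:moduli}
Let \(\sigma\in\Stab(X)\).
\begin{enumerate}
\item Stability and semi-stability for \(\sigma\) are open in families of objects \cite{Tod}.
Semi-stable bricks have unobstructed deformations \cite{Ina}.
\item Let \(c\) be a root or a class of positive square.
Assume that every class with central charge in \(\R Z(c)\) is proportional to \(c\).
Then the \(\sigma\)-stable objects of class \(c\), up to even shifts, form a non-empty irreducible variety \cite[Theorem~1.3]{BMa}, \cite[Theorem~2.15]{BMb}.
\end{enumerate}
\end{theorem}

The next two lemmas are well known (see \cite[\S~9]{Bri08} and \cite{Li}).

\begin{lemma}\label{lem:local}
Fix \(\sigma_0\) and \(M>0\).
The following holds for all \(\sigma\) close to \(\sigma_0\) and all \(E\) with \(m_{\sigma_0}(E)\leq M\).
The \(\sigma\)-stable factors of \(E\) are \(\sigma_0\)-semi-stable, and their \(\sigma_0\)-stable factors, taken together, are those of \(E\).
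\end{lemma}
\begin{proof}
Near \(\sigma_0\), masses change by a bounded factor.
By finiteness, the \(\sigma\)-stable factors of \(E\), and their \(\sigma_0\)-stable factors, have classes in a fixed finite set.
So distinct \(\sigma_0\)-phases that occur differ by at least some fixed \(\epsilon>0\).
Once the two slicings are within \(\epsilon/2\), the \(\sigma\)-stable factors are \(\sigma_0\)-semi-stable and appear in order of non-increasing \(\sigma_0\)-phase.
\end{proof}

In particular, the stability of a given object is open in \(\sigma\), and the object is semi-stable on the closure of this open set.
Applying Theorem~\ref{thm:moduli} to a nearby stability condition, we obtain two more facts, valid for every \(\sigma\).
Every root is the class of a \(\sigma\)-semi-stable spherical object.
The moduli space of \(\sigma\)-stable objects of a given class of positive square is irreducible or empty.

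\begin{lemma}\label{lem:heart}
Along a path in \(\Stab(X)\) on which \(\im Z\) is constant, the categories \(\cP(0,1]\) and \(\cP(1)\) are constant.
\end{lemma}
\begin{proof}
Take two points of the path whose slicings \(\cP\) and \(\cP'\) are within \(\epsilon<1/4\).
Let \(F\in\cP'(-\epsilon,0]\), and take the triangle \(F_+\to F\to F_-\) with \(F_+\in\cP(0,\epsilon)\) and \(F_-\in\cP(\leq0)\).
As an extension of \(F\) by \(F_-[-1]\), the object \(F_+\) lies in \(\cP'(\leq 0)\), and hence in \(\cP'(-\epsilon,0]\).
So \(\im Z(F_+)\leq0\), which forces \(F_+=0\).
Thus \(\cP'(\leq0)\subset\cP(\leq0)\), and equality holds by symmetry.
Finally, \(\cP(1)\) consists of the objects of \(\cP(0,1]\) with \(\im Z=0\).
\end{proof}

\subsection{Adapted stability conditions}\label{sec:adapted}
Let \(\sigma\) be adapted to \(w\).
Then
\[Z(c)=-h\cdot c+i\,w\cdot c\]
for some \(h\) of positive square in \(w^\perp\subset\cN_\R\), a space of signature \((1,\rho)\).
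We set
\[\cA=\cP(0,1],\qquad\cA_0=\cP(1),\qquad r(E)=w\cdot[E].\]
It is helpful to picture \(\cA\) as the category of sheaves on a curve, with rank \(r\), degree \(h\cdot[-]\), and torsion subcategory \(\cA_0\).
The objects of phase \(1/2\) are those of degree \(0\).

Call a root \(s\in w^\perp\) \emph{positive} if \(h\cdot s>0\), and set
\[\cC=\{h'\in w^\perp\mid h'^2>0,\ h'\cdot h>0,\text{ and }h'\cdot s>0\text{ for all positive roots }s\}.\]
This is an open convex cone.
By Theorem~\ref{thm:cover}, \(\sigma=\sigma_h\) extends to a family of adapted stability conditions \(\sigma_{h'}\) for \(h'\in\cC\).
By Lemma~\ref{lem:heart}, they all have the same \(\cA\) and \(\cA_0\).

Any stability condition with rational \(\im Z\) becomes adapted after scaling \(Z\) and adding a multiple of \(\im Z\) to \(\re Z\).
These operations preserve the heart and the stable objects.

\begin{proposition}\label{prop:adapt}
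Let \(P\) be stable for some stability condition, and assume that \(w=[P]\) has positive square.
Then \(P\) is stable of phase \(1/2\) for a stability condition adapted to \(w\).
\end{proposition}
\begin{proof}
Rotate the given stability condition so that \(P\) has phase \(1/2\).
Then \(Z(c)=-h\cdot c+i\,y\cdot c\), with \(h\cdot w=0\) and \(y\cdot w>0\).
Perturb \(h\) in \(w^\perp\) so that it is not orthogonal to any root.
The vector \(w\) and the projection of \(y\) to \(h^\perp\) lie in the same half of the positive cone of \(h^\perp\).
So \(h\) and \((1-t)y+tw\) span a positive definite plane for all \(t\in[0,1]\).
Lift this path using Theorem~\ref{thm:cover}.
Its end-point is adapted to \(w\).
As \(\re Z\) is constant along the path, so is \(\cP(1/2)\), by a rotated form of Lemma~\ref{lem:heart}.
\end{proof}

One inequality in \eqref{eqn:main} always holds.

\begin{lemma}\label{lem:lower}
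Let \(P\in\cA\) have class \(nw\).
Then \(\hom^{j+1}(P,E)\geq n\,r(H^j(E))\) for all \(E\) and \(j\).
Equality holds for all \(j\) if \(\Hom(P,G)=\Hom(G,P)=0\) for all the stable factors \(G\) of all the \(H^j(E)\).
\end{lemma}
\begin{proof}
The spectral sequence \(\Hom^p(P,H^q(E))\Rightarrow\Hom^{p+q}(P,E)\) is confined to \(0\leq p\leq2\), so the terms with \(p=1\) survive.
Also, \(\chi(P,H^j(E))=-n\,r(H^j(E))\).
Under the last hypothesis, the terms with \(p=0\) and \(p=2\) vanish.
\end{proof}

The two vanishings in Lemma~\ref{lem:lower} are exchanged by the derived dual \(E\mapsto E^\vee\).
Indeed, the slicing \(\phi\mapsto\cP(1-\phi)^\vee\) and the central charge \(E^\vee\mapsto-\overline{Z(E)}\) define a stability condition adapted to \(w^\vee\).
It lies in \(\Stab(X)\), because the construction is continuous and preserves the locus where all skyscraper sheaves are stable of one phase.

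\section{Versal objects}\label{sec:versal}

\subsection{The two-form of an object}
Fix a countable algebraically closed field \(k\subset\CC\) and a model of \(X\) over \(k\).
Let \(\Der\) be the complex vector space of \(k\)-derivations of \(\CC\).
Every \(E\in D^b(X)\) is a fibre of a family over a smooth \(k\)-variety, taken at a point lying over the generic point.
So it has a Kodaira--Spencer map
\[\kappa_E\colon\Der\to\Hom^1(E,E),\]
given by contraction with the Atiyah class of \(E\) relative to \(k\).
This map is natural: for every \(f\colon E\to F\) we have \(f\circ\kappa_E(\delta)=\kappa_F(\delta)\circ f\).
Define an alternating form on \(\Der\) by
\[\omega_E(\delta,\delta')=\tr(\kappa_E(\delta)\circ\kappa_E(\delta'))\in H^2(X,\cO_X)\cong\CC.\]
Up to a constant, \(\omega_E\) is the component in \(H^2(X,\cO_X)\otimes\Omega^2_{\CC/k}\) of the Chern character of \(E\) relative to \(k\).
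Hence \(\omega\) is additive in exact triangles (see \cite[Chapter~V]{Ill} and \cite[Chapter~10]{HL}).
The rank of \(\omega_E\) is at most \(\hom^1(E,E)\).
Therefore, if \(E\) has any filtration whose factors \(G_i\) are stable, then
\begin{equation}\label{eqn:rank}
\rk\omega_E\leq\sum_i([G_i]^2+2).
\end{equation}

Let \(V\subset\Der\) be a subspace.
We say that \(E_1,\dots,E_l\) are \emph{jointly versal on \(V\)} if the map \(V\to\bigoplus\Hom^1(E_i,E_i)\) is surjective.
We drop ``jointly'' if \(l=1\), and ``on \(V\)'' if \(V=\Der\).
The trace pairing on \(\Hom^1(E_i,E_i)\) is non-degenerate.
So, for any choice of signs, joint versality is equivalent to
\[\rk\Big(\sum\pm\omega_{E_i}\Big)\Big|_V=\sum\hom^1(E_i,E_i).\]

Spherical objects are versal on every \(V\).
A very general point of a product of moduli spaces of stable objects is jointly versal.
To see this, spread out the local universal families over a countable field, and take a point lying over the generic point.
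Likewise, a very general deformation of a semi-stable brick is versal.

The following sharpens the Mukai lemma \cite[Lemma~2.7]{HMS} for versal objects.

\begin{lemma}\label{lem:factors}
Let \(E\) be versal on \(V\), and let \(G_i\) be its stable factors for some stability condition.
Then the \(G_i\) are jointly versal on \(V\), and \(\hom^1(E,E)=\sum([G_i]^2+2)\).
\end{lemma}
\begin{proof}
As \(\omega_E=\sum\omega_{G_i}\), the first assertion follows from the second.
We induct on the number \(l\) of factors.

Suppose all the factors are isomorphic to one object \(G\), so that \(\omega_E=l\omega_G\).
If \(G\) is spherical, both sides are \(0\).
Otherwise \([G]^2\geq 0\), and
\[l^2[G]^2+2\hom^0(E,E)=\hom^1(E,E)=\rk\omega_E|_V\leq[G]^2+2.\]
So \(E\) is a brick, which forces \(l=1\).

In the remaining case, choose a stable subobject \(G\) of the first HN factor of \(E\), of the same phase.
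Let \(E'\) be the largest subobject of this HN factor that is an iterated extension of copies of \(G\).
We get a triangle
\[E'\xrightarrow{\iota}E\xrightarrow{\pi}E''\xrightarrow{+1}\]
with \(\Hom(E',E'')=0\), and hence \(\Hom^2(E'',E')=0\).
Take any \(a'\in\Hom^1(E',E')\) and \(a''\in\Hom^1(E'',E'')\).
By the second vanishing, there is \(a\in\Hom^1(E,E)\) with \(a\iota=\iota a'\) and \(\pi a=a''\pi\).
Write \(a=\kappa_E(\delta)\) with \(\delta\in V\).
Naturality gives
\[\iota(a'-\kappa_{E'}(\delta))=0\quad\text{and}\quad(a''-\kappa_{E''}(\delta))\pi=0.\]
So both differences come from \(\Hom(E',E'')=0\).
Thus \(E'\) and \(E''\) are jointly versal on \(V\), and
\[\hom^1(E,E)=\rk\omega_E|_V=\hom^1(E',E')+\hom^1(E'',E'').\]
We conclude by induction.
\end{proof}

\subsection{Stable factors of versal objects}
We now show that Hilbert type cannot appear through wall-crossing.

\begin{proposition}\label{prop:persist}
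Let \(E\) be versal and stable for some stability condition.
If \([E]\) is not of Hilbert type, then for every \(\sigma\), no \(\sigma\)-stable factor of \(E\) has a class of Hilbert type.
\end{proposition}

The proof takes two lemmas.
The first is numerical.
The second is a form of the analysis of totally semi-stable walls in \cite[\S\S~5--6]{BMb}.

\begin{lemma}\label{lem:count}
Let \(w\) have positive square and not be of Hilbert type.
Let \(p\in w^\perp\) be non-zero with \(p^2\geq0\).
Let \(c_1,\dots,c_l\in\cN\) be orthogonal to \(p\), with \(c_i^2\geq-2\).
Set \(b_i=w\cdot c_i\).
Assume that \(b_i\geq0\), that \(b_i>0\) unless \(c_i\) is a root, and that \(\sum b_i=w^2\).
Then
\[\sum(c_i^2+2)\leq w^2+2.\]
If equality holds, then \(b_i=w^2\) for some \(i\); if moreover \(p^2>0\), then \(c_i=w\).
\end{lemma}
\begin{proof}
The space \(p^\perp\cap w^\perp\) is negative semi-definite, and it is definite if \(p^2>0\).
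So
\begin{equation}\label{eqn:hodge}
c_i^2\leq b_i^2/w^2,
\end{equation}
and for \(p^2>0\), equality forces \(c_i\) to be proportional to \(w\).

If \(b_i\leq w^2/2\), then \(c_i^2+2\leq b_i\).
This is clear if \(c_i\) is a root.
If \(c_i^2=0\), it holds because \(w\) is not of Hilbert type.
If \(c_i^2\geq2\), it holds because \(b_i\geq2c_i^2\).
At most one \(i\) has \(b_i>w^2/2\).
For this \(i\), we have \(c_i^2+2\leq b_i+2\), with equality only if \(c_i^2=b_i=w^2\).
Now add up.
\end{proof}

\begin{lemma}\label{lem:wall}
Let \(E\) be a versal \(\sigma\)-semi-stable brick of class \(v\), with \(v^2>0\).
Assume that \(v\) is not of Hilbert type, or that \(E\) has exactly one non-spherical stable factor.
\begin{enumerate}
\item If \(v\cdot[S]\geq0\) for all spherical stable factors \(S\) of \(E\), then \(E\) is stable.
\item In general, \(E\) has exactly one non-spherical stable factor, and its class lies in the \(O(\cN)\)-orbit of \(v\).
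\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let \(c_i\) be the classes of the stable factors.
Their central charges are positive multiples of \(Z(v)\).
So \(v\) and the \(c_i\) are orthogonal to a vector \(p\) with \(p^2>0\), and those with \(c_i^2\geq0\) lie in the same half of the closed positive cone of \(p^\perp\) as \(v\).
These satisfy \(v\cdot c_i>0\).
Lemma~\ref{lem:factors} gives \(\sum(c_i^2+2)=v^2+2\).
If \(v\) is not of Hilbert type, Lemma~\ref{lem:count} shows that some \(c_i\) equals \(v\).
If instead \(c_1\) is the only non-root, then \(c_1^2=v^2\), and
\[v^2=\sum v\cdot c_i\geq v\cdot c_1\geq\sqrt{v^2c_1^2}=v^2.\]
Equality in the reverse Cauchy--Schwarz inequality gives \(c_1=v\).
In either case, there is only one factor.

(2) Suppose \(v\cdot[S]<0\) for a spherical stable factor \(S\).
Then \(\chi(S,E)>0\), so \(\Hom(S,E)\) or \(\Hom(E,S)\) is non-zero.
They are not both non-zero, as \(E\) is a brick different from \(S\).
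Let \(T_S\) be the spherical twist.
In the first case, set \(E'=T_SE\).
It is an extension of \(\Hom^1(S,E)\otimes S\) by the cokernel of the injection \(\Hom(S,E)\otimes S\to E\).
In the second case, set \(E'=T_S^{-1}E\), which has the dual description.

Thus \(E'\) is a semi-stable brick, whose stable factors differ from those of \(E\) only in the number of copies of \(S\).
It is versal, since \(\omega_{E'}=\omega_E\).
Its class is the reflection \(v+(v\cdot[S])[S]\), so it has fewer stable factors than \(E\).
Repeating this, we reach the situation of (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:persist}]
Set \(v=[E]\).
If \(v^2\leq0\), then by Lemma~\ref{lem:factors} no stable factor has positive square.
Assume \(v^2>0\).
Call \(\sigma\) \emph{good} if \(E\) has exactly one non-spherical \(\sigma\)-stable factor, and its class lies in the orbit of \(v\).
Some \(\sigma\) is good, and \(\Stab(X)\) is connected.
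So it suffices to show that goodness is locally constant.

Let \(\sigma\) be close to \(\sigma_0\), as in Lemma~\ref{lem:local}.
The \(\sigma\)-stable factors of \(E\) are versal \(\sigma_0\)-semi-stable bricks.
By Lemma~\ref{lem:factors}, such a factor is spherical if and only if all of its \(\sigma_0\)-stable factors are.
So if either \(\sigma\) or \(\sigma_0\) is good, there is exactly one non-spherical \(\sigma\)-stable factor \(G\), and \([G]^2=v^2\).
Moreover, \(G\) satisfies one of the two hypotheses of Lemma~\ref{lem:wall} for \(\sigma_0\).
By part (2) of that lemma, both \(\sigma\) and \(\sigma_0\) are good.
\end{proof}

\begin{corollary}\label{cor:chamber}
In the setting of \S\ref{sec:adapted}, let \(n\geq1\) be such that \(nw\) is not of Hilbert type.
Then versal \(\sigma\)-stable objects of class \(nw\) exist, and they are \(\sigma_{h'}\)-stable for all \(h'\in\cC\).
\end{corollary}
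\begin{proof}
Objects of phase \(1/2\) pair positively with \(w\).
So, by Lemma~\ref{lem:wall}~(1), the set of \(h'\in\cC\) for which a given versal object of class \(nw\) is stable is closed as well as open.
For existence, apply Theorem~\ref{thm:moduli} to \(\sigma_{h'}\), where \(h'\) is not orthogonal to any non-zero class in \(w^\perp\).
\end{proof}

\section{Homs between versal objects}\label{sec:homs}
Cases (2) and (3) of Theorem~\ref{thm:main} follow from the next theorem, applied after scaling \(Z\) by \(n\).

\begin{theorem}\label{thm:versal}
Let \(\sigma\) be adapted to \(w\), which is not of Hilbert type.
Let \(P\) be \(\sigma\)-stable of phase \(1/2\) and class \(w\).
Let \(E\) be spherical, or let it be stable for some stability condition with \([E]\) not of Hilbert type.
If \(P\) and \(E\) are jointly versal, then \(\hom^{j+1}(P,E)=r(H^j(E))\) for all \(j\).
\end{theorem}

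Fix \(P\), and set \(V=\ker\kappa_P\).
Then \(P\) and \(E\) are jointly versal if and only if \(E\) is versal on \(V\).
Call an object \emph{admissible} if it is versal on \(V\), it is stable for some stability condition, and its class is not of Hilbert type.
By Lemma~\ref{lem:factors} and Proposition~\ref{prop:persist}, the stable factors of a spherical or admissible object, in any stability condition, are admissible.
By Lemma~\ref{lem:lower} and duality, the theorem thus reduces to the following.

\begin{proposition}\label{prop:vanish}
For every admissible \(E\in\cA\), we have \(\Hom(P,E)=0\).
\end{proposition}

Indeed, the dual statement gives \(\Hom(G,P)=0\) for admissible stable \(G\) of phase in \([0,1)\), and for phase \(1\) this vanishing is automatic.

\subsection{A minimal counterexample}
By Corollary~\ref{cor:chamber}, we may assume that \(h\) is integral.
Suppose the proposition fails.
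Then it fails for a \(\sigma_h\)-stable \(E\).
Such an \(E\) is not isomorphic to \(P\), because \(P\) is not versal on \(V\).
So its phase exceeds \(1/2\), and \(h\cdot[E]>0\).
Among these \(E\), choose one that minimises first \(r(E)\) and then \(h\cdot[E]\).
Write
\[v=[E]=aw+u,\quad\text{with }a=r(E)/w^2\text{ and }u\in w^\perp.\]
By minimality, \(\Hom(P,G)=0\) for all admissible \(G\in\cA\) with \(r(G)<r(E)\).
In particular,
\begin{equation}\label{eqn:torsion}
\text{if }r(E)>0,\text{ then }\Hom^*(P,G)=0\text{ for all admissible }G\in\cA_0,
\end{equation}
since \(\Hom^2(P,G)\) and \(\chi(P,G)\) also vanish for \(G\in\cA_0\).

\begin{lemma}\label{lem:allstable}
For every \(h'\in\cC\), the object \(E\) is \(\sigma_{h'}\)-stable, and \(h'\cdot u>0\).
\end{lemma}
\begin{proof}
If \(r(E)=0\), then \(E\) is a simple object of \(\cA_0\), and so is stable for every \(h'\).
If \(r(E)>0\), then \(E\) has no non-zero subobject in \(\cA_0\).
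So all its \(\sigma_{h'}\)-stable factors have \(r>0\).
If there were two or more, none would receive a non-zero map from \(P\), by minimality.
Finally, the \(\sigma_{h'}\)-phase of \(E\) exceeds that of \(P\), which gives \(h'\cdot u=h'\cdot v>0\).
\end{proof}

We would like to move \(h\) to \(u\), so that the plane of the central charge contains both \(v\) and \(w\).

\begin{lemma}\label{lem:nef}
One of the following holds.
\begin{enumerate}
\item The vector \(u\) lies in the closure \(\overline\cC\).
\item The object \(E\) is spherical and lies in \(\cA_0\), and there is an integral \(p\in\overline\cC\) with \(p^2>0\) and \(p\cdot v=0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Choose \(h_0\in\cC\) that is not orthogonal to any non-zero class in \(w^\perp\), and consider the ray \(h_0+tu\) for \(t\geq0\).
If it stays in \(\cC\), then (1) holds.
Suppose it first leaves \(\cC\) at a point \(p\).
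By Lemma~\ref{lem:allstable}, the square increases along the ray up to \(p\).
So \(p^2>0\), and \(p\cdot s=0\) for a positive root \(s\) with \(s\cdot v<0\).
By the choice of \(h_0\), the only classes orthogonal to both \(p\) and \(w\) are the multiples of \(s\).

Let \(S\in\cA_0\) be a spherical object of class \(s\).
Its stable factors pair non-negatively with \(p\), so they are orthogonal to \(p\).
Hence \(S\) is simple in \(\cA_0\).
If \(r(E)=0\), then \(\chi(S,E)>0\) gives \(E\cong S\).
Replacing \(p\) by a multiple of a nearby rational point of \(s^\perp\cap w^\perp\), we get (2).

It remains to rule out \(r(E)>0\).
We do this by rotating the charge of \(S\) until it lines up with that of \(E\).
Set \(Y(c)=-p\cdot c+i\,w\cdot c\), and let \(\theta_0\in(0,1)\) be the phase of \(Y(v)\).
For small \(\epsilon>0\) and \(\theta\in[\theta_0,1]\), set
\[Z_\theta(c)=Y(c)-\tfrac{\epsilon}{2}e^{i\pi\theta}(s\cdot c),\quad\text{so that}\quad Z_\theta(s)=\epsilon e^{i\pi\theta}.\]
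By Theorem~\ref{thm:cover}, this lifts to a path \(\tau_\theta\) with \(\tau_1=\sigma_{p-\epsilon s/2}\).
By finiteness, \(\pm s\) are the only classes of stable objects with mass at most \(\epsilon\).
So \(S\) is \(\tau_\theta\)-stable of phase \(\theta\) throughout.

The classes \(c\) with \(Y(c)\in\R Y(v)\) are exactly those in \(L=\Q v+\Q s\).
Let \(G\) have class in \(L\), with \(0<r(G)\leq r(E)\), and suppose it is stable somewhere on the path.
We claim that it is stable for all \(\theta>\theta_0\).
Suppose \(G\) is strictly \(\tau_\theta\)-semi-stable.
By finiteness, if \(\epsilon\) is small enough (independently of \(G\)), its stable factors have classes in \(L\).
For \(\theta>\theta_0\), the map \(Z_\theta\) is injective on \(L_\R\), so these classes are proportional to \([G]\).
Then \(G\) is strictly semi-stable for all nearby \(\theta\).
So the stable locus of \(G\) is open and closed in \((\theta_0,1]\), which proves the claim.

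In particular, \(E\) is \(\tau_{\theta_0}\)-semi-stable of phase \(\theta_0\), and its stable factors have classes in \(L\).
Since \(\chi(S,E)>0\), one of them is \(S\).
Those with \(r=0\) have class \(s\), so they are isomorphic to \(S\).
The others have \(r>0\).
By the claim, they are \(\tau_1\)-stable of phase close to \(\theta_0\), and so are admissible objects of \(\cA\).
By \eqref{eqn:torsion}, one of these, say \(G\), has \(\Hom(P,G)\neq0\).
Minimality gives \(r(G)=r(E)\), so \([G]=v-ls\) with \(l>0\).
As \(G\) has no non-zero subobject in \(\cA_0\), the argument of Lemma~\ref{lem:allstable} shows that it is \(\sigma_h\)-stable.
But \(h\cdot[G]<h\cdot v\), contrary to the choice of \(E\).
\end{proof}

We need one more lemma to handle the degenerate cases.

\begin{lemma}\label{lem:limit}
Let \(p\in\overline\cC\) be integral.
Let \(F\in\cA\) be such that \(p\cdot[G]\leq0\) for all subobjects \(G\subset F\).
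Let \(G_1\subset G_2\subset F\) have classes orthogonal to \(p\).
Then, for small \(\epsilon>0\), the \(\sigma_{p+\epsilon h}\)-stable factors of \(G_2/G_1\) have classes orthogonal to \(p\).
\end{lemma}
\begin{proof}
Let \(G\), with \(G_1\subset G\subset G_2\), be a step of the filtration by stable factors.
The factors of positive degree come first, so
\[(p+\epsilon h)\cdot[G]\geq\min_i\,(p+\epsilon h)\cdot[G_i]=\epsilon\min_i h\cdot[G_i].\]
The degree \(h\cdot[G]\) of a subobject of \(F\) is bounded above.
So for small \(\epsilon\), the integer \(p\cdot[G]\leq0\) exceeds \(-1\).
\end{proof}

By continuity from \(\cC\), the hypothesis on \(F\) holds for \(F=P\).
It also holds for \(F=E\) if \(r(E)>0\) and \(p\cdot v=0\).

\subsection{The rank count}
We can now finish the argument.

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Let \(f\colon P\to E\) be non-zero, with kernel \(K\), image \(I\), and cokernel \(Q\) in \(\cA\).
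By Lemma~\ref{lem:nef}, we are in one of the following three cases.

\smallskip\noindent\emph{Case 1: \(u\in\overline\cC\) and \(u^2>0\).}
The plane \(\Pi\) spanned by \(v\) and \(w\) is positive definite, and \(v\cdot w\geq0\).
Let \(C\) be the cone of \(f\), and let \(c_i\) be the classes of its \(\sigma_{u+\epsilon h}\)-stable factors.
Their phases lie between those of \(E\) and \(P[1]\), which differ by less than \(1\).
So their central charges are non-negative combinations of \(Z(v)\) and \(-Z(w)\), with sum \(Z(v)-Z(w)\).
By finiteness, the \(c_i\) range over a finite set as \(\epsilon\to0\).
Hence, for small \(\epsilon\), we have
\[(c_i)_\Pi=\alpha_iv-\beta_iw,\qquad\alpha_i,\beta_i\geq0,\qquad\sum\alpha_i=\sum\beta_i=1.\]
Set \(g_i=\alpha_iv^2+\beta_iw^2\).
Since \(\omega_C=\omega_E-\omega_P\), joint versality and \eqref{eqn:rank} give
\begin{equation}\label{eqn:cone}
\sum(c_i^2+2)\geq v^2+w^2+4=4+\sum g_i.
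\end{equation}
On the other hand, \eqref{eqn:projection} gives
\begin{equation}\label{eqn:factor}
c_i^2\leq\alpha_i^2v^2+\beta_i^2w^2\leq g_i.
\end{equation}

Call \(c_i\) \emph{small} if \(\alpha_i,\beta_i\leq1/2\).
We claim that a small \(c_i\) satisfies \(c_i^2+2\leq g_i\).
This is clear for roots.
If \(c_i^2\geq2\), it follows from \(c_i^2\leq g_i/2\).
If \(c_i^2=0\), then
\[\alpha_i(c_i\cdot v)-\beta_i(c_i\cdot w)=(c_i)_\Pi^2>0.\]
So one of the integers \(c_i\cdot v\) and \(-c_i\cdot w\) is positive.
It is at least \(2\), since neither \(v\) nor \(w\) is of Hilbert type.
Both integers are at most \(g_i\), and the claim follows.

At most two factors are not small.
By \eqref{eqn:cone}, there are exactly two, and equality holds throughout \eqref{eqn:factor} for both.
So they lie in \(\Pi\) and have \(\alpha_i,\beta_i\in\{0,1\}\); that is, their classes are \(v\) and \(-w\).
There are no other factors, since their central charges would lie in a strictly convex cone and add up to zero.
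The first HN factor of \(C\) is therefore a stable object \(F\) of phase \(3/2\).
As \(\Hom(F,E)=0\), the composite \(F\to C\to P[1]\) is non-zero, and hence an isomorphism.
So the triangle defining \(C\) splits, and \(f=0\).
This is a contradiction.

\smallskip\noindent\emph{Case 2: \(r(E)=0\) and \(v^2\leq0\).}
If \(v^2=-2\), take \(p\) from Lemma~\ref{lem:nef}.
If \(v^2=0\), take \(p=v\in\overline\cC\).
Since \(E\) is simple in \(\cA\), the map \(f\) is surjective, and \([K]=w-v\) is orthogonal to \(p\).
By Lemma~\ref{lem:limit}, \(K\) has a filtration with stable factors whose classes \(c_i\) are orthogonal to \(p\).
They have \(r>0\), because \(K\subset P\).
As \(\omega_K=\omega_P-\omega_E\), we get
\[\sum(c_i^2+2)\geq w^2+v^2+4.\]
By Lemma~\ref{lem:count}, we must have \(v^2=-2\), and there is a single factor, of class \(w\).
This contradicts \([K]=w-v\).

\smallskip\noindent\emph{Case 3: \(r(E)>0\), \(u\in\overline\cC\), and \(u^2=0\).}
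Let \(p\) be a positive integral multiple of \(u\).
It is non-zero and orthogonal to \(v\) and \(w\).
The numbers \(p\cdot[K]\) and \(p\cdot[I]\) are non-positive with sum \(0\), so both vanish.
By Lemma~\ref{lem:limit}, for small \(\epsilon\), all the \(\sigma_{p+\epsilon h}\)-stable factors of \(K\), \(I\), and \(Q\) are orthogonal to \(p\).

The factors of \(K\) and \(I\) have \(r>0\), and together they filter \(P\).
By \eqref{eqn:rank} and Lemma~\ref{lem:count}, there is only one of them.
So \(K=0\), and \(Q=E/P\) has \(r(Q)=(a-1)w^2\).

Consider a factor of \(Q\) of class \(c\), with \(b=w\cdot c>0\).
If \(c^2=0\), then \(b\geq2\) because \(w\) is not of Hilbert type.
If \(c^2>0\), then \(b\geq2\) by \eqref{eqn:hodge}.
So in all cases, \(c^2+2\leq b^2/w^2+b\).
Together, these factors contribute at most \((a-1)^2w^2+(a-1)w^2\leq a^2w^2\) to the rank of \(\omega_Q\).
But \(\omega_Q|_V=\omega_E|_V\) has rank \(a^2w^2+2\).
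Hence \(Q\) has a stable factor \(U\in\cA_0\) with \(\omega_U|_V\neq0\).

The class of \(U\) is orthogonal to \(p\) and \(w\), and is not a root.
So it is isotropic and proportional to \(p\).
It follows that \(U\) is admissible, and \eqref{eqn:torsion} gives \(\Hom^1(U,P)=0\).
It also follows that \([U]\) is orthogonal to the classes of all the factors of \(Q\).
So \(U\) has no extensions with the factors in \(\cA_0\) that are not isomorphic to it, and is therefore a subobject of \(Q\).
This subobject lifts to \(E\).
But \(E\) has no non-zero subobject in \(\cA_0\).
\end{proof}

\subsection{The cohomology of general sheaves}
Gieseker stable sheaves are Bridgeland stable near the large volume limit (see \cite[\S~14]{Bri08} and \cite[\S~6]{BMa}).
So the following applies to them.

\begin{corollary}\label{cor:bn}
Let \(P\) be a very general stable object whose class has positive square and is not of Hilbert type.
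Let \(\sigma\) be given by Proposition~\ref{prop:adapt}.
Then
\[\dim H^i(X,P)=\im Z_\sigma(H^{1-i}(\cO_X)).\]
More generally, if \(E\) is as in case (2) or (3) of Theorem~\ref{thm:main}, then
\[\dim H^i(X,P\otimes^{\mathbf{L}}E^\vee)=\im Z_\sigma(H^{1-i}(E)).\]
\end{corollary}
\begin{proof}
The group \(\Hom^i(E,P)\) is dual to \(\Hom^{2-i}(P,E)\).
Apply Theorem~\ref{thm:versal}.
\end{proof}

\begin{example}\label{ex:curves}
Suppose \(\operatorname{Pic}X\) is generated by a smooth curve \(C\) of genus \(g\geq3\), and let \(w=(0,C,\chi)\).
A line bundle \(L\) on \(C\) of Euler characteristic \(\chi\) has class \(w\).
It is stable for an adapted stability condition near the large volume limit, whose heart is the tilt of \(\operatorname{Coh}X\) at slope \(\chi\).
This heart contains a shift of every slope stable bundle.
So if \(w\) is not of Hilbert type and \((C,L)\) is very general, then for every slope stable spherical bundle \(M\), the bundle \(M|_C\otimes L\) has \(H^0=0\) or \(H^1=0\).

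For \(\chi=1\), the class \(w\) is of Hilbert type, and the conclusion fails.
Let \(M\) be the kernel of \(H^0(\cO_X(C))\otimes\cO_X\to\cO_X(C)\).
The equation of \(C\) is a section of \(M|_C\), so \(H^0(M|_C\otimes L)\neq0\).
However, \(\chi(M|_C\otimes L)=2-g<0\).
\end{example}

\section{Orthogonal objects}\label{sec:orthogonal}
We now drop all hypotheses on \(E\) and \(w\), at the cost of passing to a multiple of \(w\).
Fix \(\sigma\) adapted to \(w\), and write \(d(E)=h\cdot[E]\) for the degree.
All objects of class \(nw\) in this section have phase \(1/2\).

\begin{theorem}\label{thm:arbitrary}
For every \(M\), there is an \(n_0\) with the following property.
If \(m_\sigma(E)\leq M\) and \(n\geq n_0\) is even, then \eqref{eqn:main} holds for all \(P\) in a dense open subset of the moduli space of \(\sigma\)-stable objects of class \(nw\).
\end{theorem}

The proof takes three lemmas.
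In each, ``large'' means larger than a bound depending only on \(\sigma\) and \(M\).

\begin{lemma}\label{lem:simple}
Let \(n\) be large, and let \(P\) be versal and stable of class \(nw\).
Suppose \(P\) has a filtration in \(\cA\) with stable factors \(G_i\) such that \(\sum|d(G_i)|\leq2M\).
Then exactly one \(G_i\) has \(r(G_i)>0\).
\end{lemma}
\begin{proof}
Set \(r_i=r(G_i)\), so that \(\sum r_i=nw^2\).
By \eqref{eqn:projection}, we have \([G_i]^2\leq d(G_i)^2/h^2+r_i^2/w^2\).
The factors with \(r_i=0\) have total mass at most \(2M\), so their number is bounded.
By \eqref{eqn:rank}, we get
\[n^2w^2\leq B+\sum_{r_i>0}(r_i^2/w^2+2),\]
where \(B\) depends only on \(\sigma\) and \(M\).
Let \(r_1\) be the largest \(r_i\).
The sum on the right is at most \(nr_1+2(nw^2-r_1)+2\).
If \(r_1\leq nw^2-1\) and \(n\geq2\), this is at most \(n^2w^2-n+4\).
That is impossible for \(n>B+4\).
\end{proof}

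\begin{lemma}\label{lem:interior}
Let \(n\) be large, and let \(P\) be versal and stable of class \(nw\).
Let \(G\) be stable of phase in \((0,1)\) and mass at most \(M\).
Then \(\Hom(P,G)=\Hom(G,P)=0\).
\end{lemma}
\begin{proof}
By duality, it suffices to treat \(\Hom(P,G)\).
Suppose \(P\to G\) is non-zero, with kernel \(K\) and image \(I\).
The stable factors of \(I\) have non-negative degrees, with sum \(d(I)\leq d(G)\leq M\).
Those of \(K\) have non-positive degrees, with sum \(-d(I)\).
But \(r(I)>0\) and \(r(K)\geq nw^2-M>0\).
This contradicts Lemma~\ref{lem:simple}.
\end{proof}

The case of phase \(1\) needs a deformation argument, and it is here that we double the class.

\begin{lemma}\label{lem:double}
Let \(n\) be large, and let \(G\) be stable of phase \(1\) and mass at most \(M\).
Then there is a stable object \(R\) of class \(2nw\) with \(\Hom^*(R,G)=0\).
\end{lemma}
\begin{proof}
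Choose jointly versal stable objects \(P\) and \(P'\) of class \(nw\), both in the dense open set where \(\hom^0(-,G)\) takes its least value \(\ell\).
As \(\chi(-,G)\) and \(\Hom^2(-,G)\) vanish on them, \(\hom^1(-,G)\) also takes the value \(\ell\).
We will cancel the homs from each against the extensions from the other.

Let \(f\colon P'\to G\) be any non-zero map.
It is surjective; let \(K\) be its kernel.
We claim that \(\Hom(K,P)=0\).
Suppose \(K\to P\) is non-zero, with kernel \(J\), image \(I\), and cokernel \(Q\).
Since \(J\subset P'\) and \(I\subset P\), their stable factors have \(r>0\) and \(d\leq0\).
These degrees add up to \(-d(G)\).
Apply Lemma~\ref{lem:simple} to the filtration of \(P'\) formed by these factors and \(G\).
We find that \(J=0\).
So \(Q\) has the same class as \(G\), and hence lies in \(\cA_0\) and has mass at most \(M\).
Now
\[\omega_P-\omega_{P'}=\omega_Q-\omega_G.\]
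The left side has rank \(2n^2w^2+4\), while the right side has bounded rank by \eqref{eqn:rank}.
This proves the claim.

By the claim, \(\Hom^2(P,K)=0\).
So the map
\[\Hom^1(P,P')\to\Hom^1(P,G),\qquad e\mapsto f\circ e\]
is surjective, and its kernel has codimension \(\ell\).
Up to scaling, \(f\) varies in a space of dimension \(\ell-1\).
Therefore, composition with a general \(e\in\Hom^1(P,P')\) gives an isomorphism
\[\Hom(P',G)\to\Hom^1(P,G).\]
Symmetrically, a general \(e'\in\Hom^1(P',P)\) gives an isomorphism \(\Hom(P,G)\to\Hom^1(P',G)\).
The two extension spaces are dual, of dimension \(n^2w^2\geq2\).
So the quadric \(\tr(e\circ e')=0\) in their product is irreducible and surjects onto each factor.
We may thus choose general \(e\) and \(e'\) with \(e\circ e'=0\) and \(e'\circ e=0\).

Let \(P'\xrightarrow{\iota}R_0\xrightarrow{\pi}P\) be the extension defined by \(e\).
It is a semi-stable brick.
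By the choice of \(e\), the maps \(\pi\) and \(\iota\) induce isomorphisms
\[\Hom(R_0,G)\cong\Hom(P,G)\quad\text{and}\quad\Hom^1(R_0,G)\cong\Hom^1(P',G).\]
Since \(e\circ e'=0\), the class \(e'\) lifts to \(\Hom^1(P',R_0)\).
The obstruction to extending this lift to \(R_0\) lies in \(\Hom^2(P,R_0)\cong\Hom^2(P,P)\), where it equals \(e'\circ e=0\).
So there is \(\xi\in\Hom^1(R_0,R_0)\) with \(\pi\xi\iota=e'\).
Composition with \(\xi\) is then an isomorphism \(\Hom(R_0,G)\to\Hom^1(R_0,G)\).

Thus no non-zero map \(R_0\to G\) survives the first order deformation \(\xi\).
The deformations of \(R_0\) are unobstructed, so a very general deformation \(R\) has \(\Hom^*(R,G)=0\).
It is a versal semi-stable brick, and so is stable by Lemma~\ref{lem:wall}~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
The moduli space is irreducible, and it is non-empty by Corollary~\ref{cor:chamber}.
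Let \(G\) be a stable factor of some \(H^j(E)\).
The conditions \(\Hom(P,G)=\Hom(G,P)=0\) are open in \(P\).
By Lemma~\ref{lem:interior} or Lemma~\ref{lem:double}, they hold for some \(P\).
Intersect these finitely many open sets, and apply Lemma~\ref{lem:lower}.
\end{proof}

We obtain the analogue of Faltings' criterion.

\begin{corollary}\label{cor:faltings}
Let \(\sigma\) be adapted to \(w\).
For \(E\in D^b(X)\), the following are equivalent.
\begin{enumerate}
\item All HN factors of \(E\) have integer phase.
\item There is a \(\sigma\)-stable \(P\), whose class is a positive multiple of \(w\), with \(\Hom^*(P,E)=0\).
\end{enumerate}
The multiple can be chosen to depend only on \(m_\sigma(E)\).
In particular, a non-zero object of \(\cP(1/2,3/2]\) is semi-stable of phase \(1\) if and only if (2) holds.
\end{corollary}
\begin{proof}
Condition (1) says that \(r(H^j(E))=0\) for all \(j\).
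It implies (2) by Theorem~\ref{thm:arbitrary}, and follows from (2) by Lemma~\ref{lem:lower}.
\end{proof}

The restriction to adapted \(\sigma\) loses no moduli spaces.
Given any \(\sigma\) and a class of phase \(1\), we can make \(Z\) rational without changing the semi-stable objects of that class \cite[Lemma~2.5]{BMa}, and then make it adapted as in \S\ref{sec:adapted}.
So every Bridgeland semi-stable object on \(X\) has a stable orthogonal object.

\section{Points of the compactification}\label{sec:boundary}
For any \(\sigma\in\Stab(X)\), set
\[\mu_\sigma(E)=\sum_i|\im Z(E_i)|=\sum_j\im Z(H^j(E)),\]
where the \(E_i\) are the HN factors of \(E\).
By Lemma~\ref{lem:local}, \(\mu_\sigma(E)\) is continuous in \(\sigma\).
Since the roots span \(\cN_\R\), the function \(\mu_\sigma\) is non-zero on the set \(\mathbf{S}\) of spherical objects.

The \emph{Teichm\"uller ray} of \(\sigma\) is the path \(\sigma_t\) in its \(\widetilde{\operatorname{GL}}_2^+(\R)\)-orbit with central charge \(t\re Z+i\im Z\), for \(0<t\leq1\).
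HN filtrations are constant along the ray, so \(m_{\sigma_t}\to\mu_\sigma\) as \(t\to0\).
We call \([\mu_\sigma]\in\overline D\) the \emph{end-point} of the ray.

To separate hom functionals from the points of \(D\), we use their integrality.

\begin{lemma}\label{lem:notinteger}
No non-zero multiple of a mass function \(m_\tau\) is integer valued on \(\mathbf{S}\).
\end{lemma}
\begin{proof}
Suppose otherwise.
Every root \(s\) is the class of a \(\tau\)-semi-stable spherical object.
So the numbers \(|Z(s)|\) lie in a discrete subgroup of \(\R\).
Let \(o=(0,0,1)\).
By \eqref{eqn:projection}, we have \(Z(o)\neq0\), and we normalise so that \(Z(o)=1\).
For an ample class \(L\), set
\[q(x)=Z(e^{xL})=Z(1,0,0)+xZ(0,L,0)+x^2L^2/2.\]
Let \(b=L^2/2+1\).
The classes
\[e^{xL}+o\quad(x\in\Z)\qquad\text{and}\qquad be^{xL}+o/b\quad(x\in\Z+1/b)\]
are roots.
So for \(f=q+1\) and for \(f=q+b^{-2}\), the values of \(|f|\) along an arithmetic progression lie in a discrete subgroup of \(\R\).
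Their third differences tend to zero, and hence eventually vanish.
It follows that \(f\bar f\) is the square of a polynomial.
So \(f\) has real coefficients or a double root.
The two choices of \(f\) cannot both have a double root, so \(q\) is real.
As this holds for all \(L\), the central charge is real, contrary to Theorem~\ref{thm:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
(1) Let \(\sigma\) be given by Proposition~\ref{prop:adapt}.
Since \(P\) is versal, Theorem~\ref{thm:versal} gives \(\hom(P,-)=\mu_\sigma\) on \(\mathbf{S}\).
So \([\hom(P,-)]\) is the end-point of a Teichm\"uller ray.
It is not in \(D\) by Lemma~\ref{lem:notinteger}.

(2) By continuity, it suffices to consider \([\mu_\sigma]\) when \(\im Z\) is rational.
We may then assume that \(\sigma\) is adapted to a non-primitive \(w\).
By Corollary~\ref{cor:chamber}, there are \(\sigma\)-stable objects of class \(w\).
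A very general one has hom functional \(\mu_\sigma\) on \(\mathbf{S}\).

(3) Let \(\sigma^\theta\) be the rotation of \(\sigma\) with central charge \(e^{i\theta}Z\).
For \(z\in\CC\), we have \(2|z|=\int_0^\pi|\im(e^{i\theta}z)|\,d\theta\).
Hence
\[m_\sigma(E)=\frac12\int_0^\pi\mu_{\sigma^\theta}(E)\,d\theta.\]
(The same formula for flat metrics on surfaces appears in \cite{DLR}.)
Fix finitely many objects.
On these, \(m_\sigma\) is approximated arbitrarily well by positive rational combinations of functions \(\mu_\tau\), where \(\tau\) has rational \(\im Z\).
By Theorem~\ref{thm:arbitrary}, each such \(\mu_\tau\) agrees on our objects with a positive rational multiple of \(\hom(P_\tau,-)\) for a stable object \(P_\tau\).
After clearing denominators, the combination becomes the hom functional of a direct sum of copies of the \(P_\tau\).
So \(m_\sigma\) is a limit of multiples of hom functionals in the product topology.
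The closure of the set of hom functionals in \(\mathbf{P}^{\mathbf{S}}\) therefore contains \(D\), and hence \(\overline D\).
\end{proof}

\end{document}
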